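# A short proof of Austin's step-polynomial theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austin proved that the measurable solutions of partial difference equations and zero-sum problems on a compact abelian group are step polynomials modulo degenerate solutions. He also proved that a degenerate step-polynomial solution splits into step-polynomial solutions of simpler equations. We give a short, elementary proof of both statements in full generality, with no cohomology. It rests on one lemma, which turns a function that is small on average into a uniformly small one by 2^k corrections on cosets.

## 1. Introduction

### The theorem

Let $Z$ be a compact metrizable abelian group with Haar probability measure $\mu$, and let $U_1,\dots,U_k$ be closed subgroups. For $e\subseteq[k]=\{1,\dots,k\}$ put $U_e=\sum_{i\in e}U_i$. Let $A=\mathbb T^d\times\Gamma$, where $\mathbb T=\mathbb R/\mathbb Z$ and $\Gamma$ is a countable discrete abelian group. We use Borel versions of measurable functions. For $f:Z\to A$ put
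$$T_wf(x)=f(x+w),\qquad \nabla_w=1-T_w .$$
If $A$ is a $Z$-module, with continuous action $\alpha$, put instead $T_wf(x)=\alpha_{-w}f(x+w)$. We consider two families of groups.

* $M_e$ consists of the $f:Z\to A$ such that $\big(\prod_{i\in e}\nabla_{u_i}\big)f=0$ a.e., for every choice of $u_i\in U_i$.
* $N_e$ consists of the $f=(f_1,\dots,f_k):Z\to A^k$ satisfying the following equations a.e.: $\sum_if_i=0$; $\nabla_uf_i=0$ for each $u\in U_i$; and $f_i=0$ for $i\notin e$.

Let $(S_e)$ denote either family. Elements of $S_{[k]}$ are *solutions*, and elements of $\sum_iS_{[k]\setminus i}$ are *degenerate*.

A *polytope* is a bounded subset of $\mathbb R^n$ defined by finitely many strict or weak affine inequalities. A *piecewise polynomial* is a finite sum of terms $q1_C$, with $q$ a polynomial and $C$ a polytope. Equivalently, it is polynomial on each cell of a finite partition into polytopes. Let $\{\cdot\}:\mathbb T^n\to[0,1)^n$ be the fractional part. Let $\chi:Z\to\mathbb T^n$ range over affine maps, that is, continuous homomorphisms plus constants, with $n$ arbitrary.

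* A *step set* is the preimage under some $\{\chi\}$ of a finite union of polytopes. A *step function* takes finitely many values, each on a step set.
* A *real step polynomial* is a function $p\circ\{\chi\}$ with $p$ piecewise polynomial.
* An *$A$-valued step polynomial* is a step function $Z\to A$ plus the reduction mod $\mathbb Z^d$ of a $d$-tuple of real step polynomials.

This agrees with Austin's definition [2, §3.3]. He uses $\psi\circ p\circ\{\chi\}$, where $p$ is piecewise polynomial with values in a closed subgroup of a Euclidean space, and $\psi$ is a continuous homomorphism from that subgroup to $A$. In suitable linear coordinates the subgroup is $\mathbb R^a\times\mathbb Z^b$, and the integer coordinates of $p$ are constant on each cell.

**Theorem 1** (Austin [2, Theorems A and B]). *Suppose that $U_1+\dots+U_k=Z$. For either family $(S_e)$, and any action of $Z$ on $A$:*

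1. *Every solution is the sum of a step-polynomial solution and a degenerate solution.*
2. *Every degenerate solution that is a step polynomial equals $\sum_i g_i$ a.e., for some step polynomials $g_i\in S_{[k]\setminus i}$.*

### Previous work and what is new

The only earlier proof I know is Austin's. It uses the theory of almost modest $\mathcal P$-modules from [1], which depends on measurable group cohomology and the results of Austin and Moore [3]. To this, [2] adds a category of semi-functional modules, further cohomology theories with comparison theorems, and several nested inductions.

The contribution here is a direct proof, which uses no result of [1], [2] or [3]. It needs only basic facts about Haar measure, characters and polytopes. A single correction lemma (Lemma 3) gives two statements:

* small solutions are degenerate (Proposition 4);
* approximate solutions are close to step-polynomial solutions (Proposition 5).

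Theorem 1 follows from these in a few lines.

The proof also gives explicit constants, independent of $Z$, the $U_i$ and $A$. Proposition 4 makes explicit the separation between classes of solutions that is obtained by compactness in [1, Theorems A′ and B′]. Proposition 5 is a version of the stability theorem [1, Theorem C] with a polynomial bound. Section 7, which is not needed for Theorem 1, recovers the complexity bound [2, Theorem C].

Several ideas have precedents. Correcting a value from the other vertices of a random cube comes from property testing [4, 5]. Our treatment of heavy cosets resembles the use of fat faces in high-dimensional expansion [6, 7]. Regularizing a function before averaging it is the strategy of [3]. The link between the two problems used in Proposition 5(b) is a variant of one in the introduction of [1]. Most of the routine facts about step polynomials proved below have counterparts in [2, §3].

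## 2. Preliminaries

We take the action on $A$ to be trivial; §6 reduces the general case to this one. In §§2–5 we do **not** assume that $U_{[k]}=Z$.

For $a=(t,\gamma)\in A$, put $|a|=\max_j\operatorname{dist}(t_j,\mathbb Z)$ if $\gamma=0$, and $|a|=1$ otherwise. This is symmetric, subadditive and at most $1$. Put $\|f\|=\int|f|\,d\mu$. The group $A^k$ has the same form as $A$, so this notation covers tuples too.

For a bounded function $\phi$ with values in a Euclidean space, let $E_e\phi(x)=\int_{U_e}\phi(x+u)\,du$, and write $E_i=E_{\{i\}}$. Then $E_e\phi$ is $U_e$-invariant, $E_\emptyset=1$, and $E_aE_b=E_{a\cup b}$. These statements hold at every point.

Both families $(S_e)$ have the following properties, directly from the definitions.

**(S1)** $S_e$ is a translation-invariant group, and $S_a\subseteq S_e$ if $a\subseteq e$.

**(S2)** $\nabla_uS_e\subseteq S_{e\setminus i}$ for $u\in U_i$.

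**(S3)** If $f_1,f_2,\ldots\in S_e$ and $B_1,B_2,\dots$ are disjoint $U_e$-invariant Borel sets, then $\sum_j1_{B_j}f_j\in S_e$.

We need four simple facts about step polynomials.

**(F1)** Step sets form a Boolean algebra. Step polynomials are closed under sums and under multiplication by indicators of step sets. Both classes are preserved by pullback under affine maps. To see this, combine the maps $\chi$ involved into one.

**(F2)** Step functions are $\|\cdot\|$-dense among Borel functions, because the algebra of step sets generates the Borel $\sigma$-algebra.

**(F3)** Every step polynomial is a uniform limit of step functions: cut the polytopes into small pieces.

**(F4)** If $h:Z\to A$ satisfies $|h|\le1/4$ everywhere, it has a unique lift $\tilde h:Z\to[-\frac14,\frac14]^d$. If $h$ is a step polynomial, so is $\tilde h$. Indeed, write a coordinate $h_j$ as $p$ mod $1$ with $p$ a real step polynomial, and choose a step function $s$ with $|p-s|<1/4$. Then $p-\tilde h_j$ is the nearest integer to $s$, so it is a step function.

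**Lemma 2.** *Let $V$ be a compact metrizable abelian group. Let $\phi$ be a real step polynomial on $Z\times V$, and let $G\subseteq Z\times V$ be a step set.*

*(a) The function $x\mapsto\int_V\phi(x,v)\,dv$ is a step polynomial.*

*(b) The projection of $G$ to $Z$ is a step set.*

*(c) Some finite subset of $V$ meets every slice $G_x=\{v:(x,v)\in G\}$ of measure at least $1/2$.*

*In particular, $E_e$ preserves real step polynomials, and $C+U_e$ is a step set whenever $C$ is.*

*Proof.* Let $\phi$ and $G$ be defined using $\chi(x,v)=\chi_1(x)+\chi_2(v)\in\mathbb T^n$, where $\chi_2$ is a homomorphism. We may replace $V$ by $\chi_2(V)$, which is a finite union of cosets of a subtorus. Each coset has a *chart*: a bijection $t\mapsto c+Lt \bmod\mathbb Z^n$ from $[0,1)^m$, with $L$ linear, that carries Lebesgue measure to a multiple of Haar measure. Put $y=\{\chi_1(x)\}$. Then
$$\{\chi(x,v)\}=y+c+Lt-\nu, \tag{1}$$
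where $\nu\in\mathbb Z^n$ takes finitely many values, each on a polytope in the variables $(y,t)$. So in these variables $\phi$ is piecewise polynomial and $G$ is a finite union of polytopes.

For (a) and (b), it suffices to eliminate one variable $t_j$ from a term $q1_C$ or a polytope $C$. Each inequality defining $C$ either omits $t_j$ or bounds it by an affine function of the other variables. Partition the cube of the other variables into polytopes on which the truth of the former inequalities and the ordering of these bounds, including ties, are constant. Over each cell, the fibre of $C$ is either always empty or always a nonempty interval with affine endpoints. This gives (b). The integral of $q$ over such an interval is a polynomial, which gives (a).

For (c), divide each chart into boxes of side $1/r$ and choose a point in each box. Each slice $G_x$ is a Boolean combination of boundedly many half-spaces, and a hyperplane meets only $O(r^{m-1})$ boxes. A slice containing no chosen point lies within the boxes that meet its bounding hyperplanes. It therefore has measure $O(1/r)$, uniformly in $x$. Take $r$ large. ∎

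## 3. The correction lemma

For $e\subseteq[k]$ put $e^c=[k]\setminus e$ and $V_e=\prod_{i\in e^c}U_i$. For $v\in V_e$ and $a\subseteq e^c$, write
$$\nabla_v=\prod_{i\in e^c}\nabla_{v_i},\qquad v_a=\sum_{i\in a}v_i.$$
When $e=[k]$, the empty product $\nabla_v$ is the identity.

An *$e$-move* is an additive operator of the form
$$Qh=h-\sum_j1_{B_j}\nabla_{v^j}h,$$
where the $B_j$ are countably many disjoint $U_e$-invariant Borel sets and $v^j\in V_e$. Its *support* is $\bigcup_jB_j$. Off the support $Qh=h$, while
$$Qh(x)=\sum_{\emptyset\ne a\subseteq e^c}(-1)^{|a|+1}h(x+v^j_a)\qquad(x\in B_j). \tag{2}$$
It is a *step move* if there are finitely many $B_j$ and all are step sets. Step moves preserve step polynomials. Every $e$-move $Q$ has the following two properties.

**(M1)** If $f\in S_{[k]}$, then $f-Qf\in S_e$. This follows from (S2) and (S3).

**(M2)** If $g$ is $U_i$-invariant at every point, so is $Qg$. Indeed, if $i\in e$ then the $B_j$ are $U_i$-invariant, and if $i\notin e$ then $Qg=g$.

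For $0<\eta\le1$ define
$$\delta(k,\eta)=4^{k+1}\big(4^{-k-1}\eta\big)^{2^{2^k}}.$$

**Lemma 3.** *Let $h:Z\to A$ be any Borel function with $\|h\|\le\delta(k,\eta)$. There is a composition $P$ of moves, one for each $e\subseteq[k]$, such that $|Ph|\le\eta$ a.e. and the supports have total measure at most $\eta$. Moreover:*

*(i) if $h$ is a step polynomial, the moves can be taken to be step moves, with $|Ph|\le\eta$ everywhere;*

*(ii) if $E_{[k]}|h|\le\delta(k,\eta)$ everywhere, the $[k]$-move is the identity.*

*Proof.* We treat the Borel case and the step case together. Pointwise bounds are meant a.e. in the Borel case and everywhere in the step case.

List the subsets of $[k]$ as $e_1=[k],\dots,e_{2^k}=\emptyset$, in order of non-increasing size. Put $\delta_0=\delta(k,\eta)$ and $\delta_{n+1}=2^{k+1}\sqrt{\delta_n}$. This sequence increases to $\delta_{2^k}=\eta$. We arrange that after $n$ moves the current function, still called $h$, satisfies
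$$\|h\|\le\delta_n,\qquad E_b|h|\le\delta_n\quad\text{for }b\in\{e_1,\dots,e_n\}. \tag{3}$$
For $n=0$ this is the hypothesis. For $n=2^k$ and $b=\emptyset$ it is the required bound.

Assume (3) for some $n<2^k$. Put $e=e_{n+1}$, $\rho=E_e|h|$ and $\tau=\sqrt{\delta_n}$. Note that $\tau\le2^{-k-1}\eta$.

*Step 1: mark the heavy cosets.* Choose a $U_e$-invariant set $B$ with
$$\{\rho>2\tau\}\subseteq B\subseteq\{\rho>\tau\}.$$
In the Borel case take $B=\{\rho>\tau\}$. In the step case, $\rho$ is a uniform limit of step functions, by (F3) and Lemma 2(a). Choose a step function $\sigma$ with $|\sigma-\rho|<\tau/2$, and take the step set $B=\{\sigma>3\tau/2\}+U_e$. The inclusions hold because $\rho$ is $U_e$-invariant.

Since $1_B\le\rho/\tau$, we have $\mu(B)\le\tau$. If $b\not\subseteq e$, then $b\cup e$ strictly contains $e$ and so occurs earlier in the list. This gives the key estimate
$$E_b1_B\le\tau^{-1}E_bE_e|h|=\tau^{-1}E_{b\cup e}|h|\le\tau\qquad(b\not\subseteq e). \tag{4}$$

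*Step 2: find cubes whose other vertices are unmarked.* Let
$$G=\{(x,v)\in Z\times V_e:\ x+v_a\notin B\text{ for all nonempty }a\subseteq e^c\}.$$
For Haar-random $v$, the event $x+v_a\in B$ has probability $E_a1_B(x)\le\tau$, by (4). So $G_x$ has measure at least $1-2^k\tau\ge1/2$.

In the step case $G$ is a step set, so Lemma 2(c) gives a finite sequence $(v^j)$ meeting every $G_x$. In the Borel case take an infinite sequence of independent Haar-random points $v^j$. By Fubini's theorem, almost every such sequence meets $G_x$ for a.e. $x$; fix one that does.

Let $B_j$ be the set of $x\in B$ for which $j$ is the first index with $v^j\in G_x$. These sets are $U_e$-invariant, and they partition $B$ (up to a null set in the Borel case). They define an $e$-move $Q$, which is a step move in the step case.

*Step 3: check the bounds.* Off $B$ we have $E_e|Qh|=\rho\le2\tau$. For $x\in B_j$, averaging (2) over $x+U_e$ gives
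$$E_e|Qh|(x)\le\sum_{\emptyset\ne a\subseteq e^c}\rho(x+v^j_a)\le2^k\cdot2\tau=\delta_{n+1}.$$
Also $|Qh|\le|h|+1_B$. No earlier set $b$ is contained in $e$, so for each such $b$, (3) and (4) give
$$E_b|Qh|\le\delta_n+\tau\le\delta_{n+1}.$$
Likewise $\|Qh\|\le\delta_n+\tau\le\delta_{n+1}$. This proves (3) for $n+1$.

Each of the $2^k$ supports has measure at most $2^{-k-1}\eta$. Under the hypothesis of (ii), the first stage has $\rho\le\delta_0\le\tau$, so $B$ is empty. ∎

## 4. Small solutions are degenerate

For $0<\theta\le1$ put
$$\gamma(k,\theta)=\delta(k,2^{-k-1}\theta),\qquad\varepsilon_k=\gamma(k,1).$$

**Proposition 4.** *Assume $k\ge2$ if $S=M$, and $k\ge3$ if $S=N$. Let $f\in S_{[k]}$ satisfy $E_{[k]}|f|\le\varepsilon_k$ everywhere. Then $f=\sum_ig_i$ a.e., with $g_i\in S_{[k]\setminus i}$. If $f$ is a step polynomial, the $g_i$ can be taken to be step polynomials.*

*Proof.* Apply Lemma 3 to $f$ with $\eta=2^{-k-1}$. By (ii) and (M1), each move changes the current solution by an element of some $S_e$ with $e\ne[k]$. In the step case these elements are step polynomials. So we may assume that $|f|\le2^{-k-1}$ everywhere, after a change on a null set in the Borel case.

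Let $\tilde f$ be the lift from (F4). Each equation defining $S_{[k]}$ says that a signed sum of at most $2^k$ function values vanishes. The corresponding sum for $\tilde f$ lies a.e. in $\mathbb Z^d\cap[-\frac12,\frac12]^d=\{0\}$. Thus $\tilde f$ solves the same problem with target $\mathbb R^d$. Write
$$\tilde f=E_{[k]}\tilde f+\sum_{i=1}^k(1-E_i)E_{[i-1]}\tilde f .$$

The $i$-th summand is the average of $\nabla_uT_w\tilde f$ over $u\in U_i$ and $w\in U_{[i-1]}$. By (S2) and Fubini's theorem, it satisfies the equations of $S_{[k]\setminus i}$.

The remaining term $c=E_{[k]}\tilde f$ is a $U_{[k]}$-invariant solution. If $S=M$, it satisfies the equations of $M_{\{1\}}$. If $S=N$, it is the sum over $i\ge2$ of the tuples with $c_i$ in place $i$, $-c_i$ in place $1$, and zeros elsewhere. These satisfy the equations of $N_{\{1,i\}}$. By the assumption on $k$, these index sets are proper subsets of $[k]$.

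Now reduce mod $\mathbb Z^d$. In the step case all the terms are step polynomials, by (F4) and Lemma 2(a). ∎

## 5. Approximate solutions are close to step-polynomial solutions

For $f:Z\to A$ put
$$\Delta(f)=\int_{U_1\times\dots\times U_k}\|\nabla_{u_1}\cdots\nabla_{u_k}f\|\,du.$$

**Proposition 5.** *Let $0<\theta\le1$.*

*(a) Let $f=(f_1,\dots,f_k)$, where $\nabla_uf_i=0$ a.e. for each $u\in U_i$. If $\|\sum_if_i\|<\gamma(k,\theta)$, there is a step polynomial $f'\in N_{[k]}$ with $\|f-f'\|\le\theta$.*

*(b) If $f:Z\to A$ has $\Delta(f)<\gamma(k+1,\theta)$, there is a step polynomial $f'\in M_{[k]}$ with $\|f-f'\|\le\theta$.*

*In both cases $f'$ satisfies its equations at every point. In particular, step polynomials are dense in every $S_e$.*

*Proof.* We twice use the following identity for commuting operators:
$$1-\prod_{i=1}^k(1-X_i)=\sum_{i=1}^kX_i\prod_{j<i}(1-X_j). \tag{5}$$

(a) Put $\eta=2^{-k-1}\theta$. Each $f_i$ agrees a.e. with a function pulled back from $Z/U_i$. Applying (F2) on these quotients, choose $U_i$-invariant step functions $g_i$ such that $g=(g_1,\dots,g_k)$ satisfies
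$$\|f-g\|\le\eta,\qquad\Big\|\sum_ig_i\Big\|\le\delta(k,\eta).$$
Apply Lemma 3(i) to $\sum_ig_i$, and then apply the resulting operator $P$ to each $g_i$. By (M2), $Pg_i$ is a $U_i$-invariant step polynomial. The bound on the supports gives $\|g-Pg\|\le\eta$. The sum $s=\sum_iPg_i=P\sum_i g_i$ satisfies $|s|\le\eta$ everywhere.

Since $s$ is a sum of $U_i$-invariant functions, $\nabla_{u_1}\cdots\nabla_{u_k}s=0$ everywhere, for all $u_i\in U_i$. The same holds for its lift $\tilde s$, because $2^k\eta<1$. Averaging over the $u_i$ gives $\prod_i(1-E_i)\tilde s=0$. So by (5),
$$\tilde s=\sum_ir_i,\qquad r_i=E_i\prod_{j<i}(1-E_j)\tilde s .$$
Each $r_i$ is a $U_i$-invariant step polynomial whose coordinates are bounded by $2^{k-1}\eta$. Put $f'_i=Pg_i-(r_i\bmod\mathbb Z^d)$. These functions are $U_i$-invariant step polynomials with sum zero, and $\|f-f'\|\le(2+2^{k-1})\eta\le\theta$.

(b) On the group $Z\times U_1\times\dots\times U_k$ define
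$$F_0(x,u)=f(x),\qquad F_i(x,u)=-(\nabla_{u_1}\cdots\nabla_{u_{i-1}}f)(x+u_i)\quad(1\le i\le k).$$
Then $F_0$ is invariant under $W_0=\{0\}\times U_1\times\dots\times U_k$. For $i\ge1$, $F_i$ is invariant under the closed subgroup $W_i$ of translations that add some $w\in U_i$ to $x$ and subtract it from $u_i$. By (5) with $X_i=T_{u_i}$,
$$\sum_{i=0}^kF_i(x,u)=\nabla_{u_1}\cdots\nabla_{u_k}f(x).$$
Hence $\|\sum_iF_i\|=\Delta(f)$. Part (a), for the $k+1$ subgroups $W_0,\dots,W_k$, gives $W_i$-invariant step polynomials $F_i'$ that sum to zero everywhere, with $\|F_0-F'_0\|\le\theta$.

By $W_0$-invariance, $F'_0(x,u)=f'(x)$, where $f'(x)=F_0'(x,0)$ is a step polynomial with $\|f-f'\|\le\theta$. Difference the identity $\sum_iF'_i=0$ once along each of $W_1,\dots,W_k$. This removes $F'_1,\dots,F'_k$ and leaves $\nabla_{w_1}\cdots\nabla_{w_k}f'=0$ for all $w_i\in U_i$.

For density in $S_e$ with $e\neq\emptyset$, apply (a) or (b) to the subgroups $(U_i)_{i\in e}$ and let $\theta\to0$. The case $e=\emptyset$ is trivial. ∎

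## 6. Proof of Theorem 1

First let the action on $A$ be trivial. If $S=M$ and $k=1$, or $S=N$ and $k\le2$, then every solution is a.e. constant and every degenerate solution is a.e. zero, so the theorem holds. Otherwise Proposition 4 applies. Since $U_{[k]}=Z$, its hypothesis is just $\|f\|\le\varepsilon_k$.

*Part 1.* Let $f\in S_{[k]}$. Proposition 5 gives a step polynomial $g\in S_{[k]}$ with $\|f-g\|\le\varepsilon_k$. By Proposition 4, $f-g$ is degenerate.

*Part 2.* Let $f=\sum_ih_i$ be a step polynomial, with $h_i\in S_{[k]\setminus i}$. Proposition 5 gives step polynomials $g_i\in S_{[k]\setminus i}$ with $\|h_i-g_i\|\le\varepsilon_k/k$. Then $f-\sum_ig_i$ is a step-polynomial solution of norm at most $\varepsilon_k$. By Proposition 4 it equals $\sum_ig_i'$ for some step polynomials $g'_i\in S_{[k]\setminus i}$. Thus $f=\sum_i(g_i+g'_i)$.

*General actions.* The bijection $Jf(x)=\alpha_{-x}f(x)$ converts the twisted translations into ordinary ones. It therefore suffices to show that $J$ and $J^{-1}$ preserve step polynomials. Since $z\mapsto\alpha_{-z}$ is also an action, we need only treat $x\mapsto\alpha_xf(x)$.

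Write $f=t+s$, where $t$ is a $\mathbb T^d$-valued step polynomial and $s$ is a step function with values $a_1,\dots,a_m$. Let $Z_0$ be the subgroup of elements that act trivially on $\mathbb T^d$ and preserve each coset $a_j+\mathbb T^d$. It is open, because $\operatorname{Aut}(\mathbb T^d)=GL_d(\mathbb Z)$ and $\Gamma$ are discrete. Its finitely many cosets are fibres of a homomorphism to a torus, so they are step sets.

The map $\beta_j(z)=\alpha_za_j-a_j$ is a continuous homomorphism $Z_0\to\mathbb T^d$. It extends to $Z$ because characters do. On the step set $(z_0+Z_0)\cap\{s=a_j\}$ we have
$$\alpha_xf(x)=\alpha_{z_0}\big(t(x)+\beta_j(x-z_0)\big)+\alpha_{z_0}a_j .$$
This is a step polynomial, since $\alpha_{z_0}$ acts on $\mathbb T^d$ by an integer matrix. By (F1), the proof is complete. ∎

## 7. The complexity bound

The same two propositions also give [2, Theorem C]. The compactness argument in this section follows [2, §9].

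Let $A=\mathbb T$, with trivial action. Say that $g:Z\to\mathbb T$ has *complexity at most $R$* if $g=p\circ\{\chi\}\bmod1$, where:

* $\chi:Z\to\mathbb T^r$ is affine, with $r\le R$;
* $p$ is a sum of at most $R$ terms $q1_C$;
* each $q$ has degree at most $R$ and coefficients in $[-R,R]$;
* each $C$ is cut from $[0,1)^r$ by at most $R$ half-spaces.

Austin writes $\{g\}=p\circ\{\chi\}$ in his definition. We read this modulo $1$, as his proof of Theorem C does. We also keep his standing assumption that $U_{[k]}=Z$. His metric $d_0$ satisfies $\|f-g\|\le2d_0(f,g)$, so we may use $\|\cdot\|$.

**Theorem 6.** *For every $k$ there is $\varepsilon>0$ such that for every $R$ there is $R'$ with the following property. Suppose that $Z=U_{[k]}$, that $f\in M_{[k]}$, and that $\|f-g\|\le\varepsilon$ for some $g$ of complexity at most $R$. Then $f$ is the sum of a degenerate solution and a solution of complexity at most $R'$.*

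*Proof.* We use a standard fact about weak convergence.

(∗) Let $\lambda_n\to\lambda$ weakly be probability measures on a compact metric space. Let $\phi_n$ be Borel functions with values in $[0,1]$. Suppose that on an open set of full $\lambda$-measure they converge locally uniformly to a continuous function $\phi$. Then $\int\phi_n\,d\lambda_n\to\int\phi\,d\lambda$.

To see this, multiply by a continuous cutoff that is compactly supported in the open set and has $\lambda$-integral close to $1$.

For $k=1$ solutions are constant, so let $k\ge2$. Put $\varepsilon=2^{-k-1}\gamma(k+1,\varepsilon_k/2)$, which is at most $\varepsilon_k/4$. Suppose that for some $R$ no $R'$ works. For each $n$, take a counterexample $(Z_n,(U_{n,i})_i,f_n,g_n)$ to $R'=n$. Write
$$g_n=G_n\circ\chi_n,\qquad G_n(y)=p_n(\{\xi_n+y\})\bmod1,$$
where $\chi_n:Z_n\to\mathbb T^r$ is a homomorphism, $\xi_n\in\mathbb T^r$, and $p_n$ obeys the bounds above. We pass to subsequences freely, so we may assume that $r$ is constant.

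*Limits of the subgroups.* By a diagonal argument, we may assume that the indicator of the annihilator of $\chi_n(U_{n,i})$ converges pointwise to that of a subgroup $\Lambda_i\le\mathbb Z^r$. Let $Y_i\le\mathbb T^r$ be the annihilator of $\Lambda_i$, and put $Y=\sum_iY_i$. Since $\Lambda_i$ is finitely generated, $\chi_n(U_{n,i})\subseteq Y_i$ for large $n$. The Haar measure of $\chi_n(U_{n,i})$ converges weakly to that of $Y_i$, because the Fourier coefficients converge. By convolution, the Haar measure of $\chi_n(Z_n)\subseteq Y$ converges to that of $Y$.

*Limits of the functions.* Fix charts for $Y$. By (1), in each chart $G_n$ is, mod $1$, a sum of boundedly many terms $q1_C$. The degrees and coefficients of the $q$ are bounded. Each $C$ is given by boundedly many inequalities $\ell>0$ or $\ell\ge0$, and we may take each affine function $\ell$ to have a coefficient vector of length one.

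Along a subsequence, the form of this expression is constant and all coefficients converge. The limits of the $\ell$ are nonzero, so their zero sets, together with the boundaries of the charts, form a closed null set $\Sigma\subseteq Y$. Off $\Sigma$, the $G_n$ converge locally uniformly to a continuous function $G$. Put $G=0$ on $\Sigma$.

*Conclusion.* Apply (∗) to $|\nabla_{v_1}\cdots\nabla_{v_k}G_n(y)|$ on $Y\times Y_1\times\dots\times Y_k$, using the open set where no vertex $y+v_a$ lies in $\Sigma$. Since $\Delta(f_n)=0$, we get
$$\Delta(G)=\lim_n\Delta(g_n)\le2^k\varepsilon<\gamma(k+1,\varepsilon_k/2).$$
Proposition 5(b) gives a step polynomial $H$ on $Y$ with $\|G-H\|\le\varepsilon_k/2$ that solves the equation for $(Y_i)_i$ at every point. Hence, for large $n$, $H\circ\chi_n$ is a solution on $Z_n$. Its complexity is at most that of $H$.

By (1), $H$ is continuous off a closed null set. So (∗) gives $\|g_n-H\circ\chi_n\|\to\|G-H\|$. For large $n$ we then have $\|f_n-H\circ\chi_n\|\le\varepsilon_k$, and Proposition 4 shows that $f_n-H\circ\chi_n$ is degenerate. This is a contradiction once $n$ exceeds the complexity of $H$. ∎
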